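\documentclass[a4paper,10pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\ifdefined\C\renewcommand{\C}{\mathbb C}\else\newcommand{\C}{\mathbb C}\fi
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Hb}{\mathbb H}
\newcommand{\Db}{\mathbb D}
\newcommand{\Sf}{\mathfrak S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\ii}{\mathrm i}
\newcommand{\ee}{\mathrm e}
\newcommand{\dd}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\hs}{\widehat\sigma}
\newcommand{\wt}{\widetilde}
\newcommand{\avg}[1]{\langle #1\rangle}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Tr}{Tr}

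\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title{Local law for random Gram matrices\\ without lower bounds on the variances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a $p\times n$ matrix with independent, centered entries. We prove the optimal averaged
local law for $XX^*$ at every energy away from zero, assuming only upper bounds on the moments of the
entries. The variance matrix need not be irreducible or regular, the dimensions need not be
comparable, and the solution of the Dyson equation may be unbounded. The same error bound holds in
the bulk, at edges and at cusps. If the variance matrix is comparable to a matrix of bounded
nonnegative rank, the law also holds near zero, for all $p$ and $n$. We deduce an entrywise law and
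an optimal estimate on the eigenvalue counting function. All results extend to Wigner-type matrices.
\end{abstract}

\noindent\emph{Keywords:} general variance profile, Dyson equation, cusp, hard edge, method of
characteristics\\
\textbf{AMS Subject Classification:} 60B20, 15B52

\section{Introduction}

The spectrum of $XX^*$, where $X$ is a large $p\times n$ matrix with independent, centered entries,
is described by the law of Marchenko and Pastur \cite{MP} when all entries have the same variance.
Heteroskedastic data and multi-antenna communication channels lead to entries whose variances
$s_{ik}=\E|x_{ik}|^2$ depend on both indices. Then $XX^*$ is called a \emph{random Gram matrix}.
Its resolvent $R(\zeta)=(XX^*-\zeta)^{-1}$ is approximated by a diagonal matrix, whose diagonal
$m(\zeta)\in\Hb^p$ solves the \emph{Dyson equation}
\begin{equation}\label{eq:dyson}
 -\frac1{m(\zeta)}=\zeta-S\frac1{1+S^tm(\zeta)},\qquad S=(s_{ik}),\qquad
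 \zeta\in\Hb:=\{\zeta\in\C:\Im\zeta>0\}.
\end{equation}
For fixed $\zeta$ this is the \emph{global law} of Girko \cite{Girko} and of Hachem, Loubaton and
Najim \cite{HLN}. It requires nothing of $S$ except the upper bound $s_{ik}\le C/N$, where $N=p+n$.

A \emph{local law} extends the approximation to values of $\Im\zeta$ just above the eigenvalue
spacing. For Gram matrices it was obtained by Alt, Erd\H os and Kr\"uger \cite[Theorem~2.2]{AEK}.
They showed that weighted averages of $R_{ii}-m_i$ are of order $N^\eps/(N\Im\zeta)$. Besides the upper
bound, they assume that $p$ and $n$ are comparable, that fixed powers of $SS^t$ and $S^tS$ have all
entries at least $c/N$, that $\zeta$ is away from zero, and that the density at $\Re\zeta$ is
bounded from below. Under stronger lower bounds on $S$ they also treat a neighbourhood of zero, if
either $p=n$ or $|p-n|\ge cn$.

In this paper we show that, away from zero, the optimal averaged local law needs no more of $S$ than
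the global law does. It holds for every variance matrix with $s_{ik}\le C/N$, for all $p$ and $n$, and at
all energies. Consequently, the number of eigenvalues in any interval away from zero differs from
its deterministic prediction by at most $N^\eps$. Near zero, such a statement is false without
further assumptions. We prove it there for profiles comparable to a matrix of bounded nonnegative
rank. This class includes all profiles with $s_{ik}\sim1/N$, so the whole transition from the hard to
the soft edge is covered. It also includes block profiles with arbitrary zero blocks and all
separable profiles.

We next describe the closest earlier results. Alt \cite{Alt} extended the law of \cite{AEK} to edges
and cusps away from zero. He keeps the assumptions of \cite{AEK} on the model and adds a regularity
condition on $S$ that makes $m$ bounded. His averaged error is optimal at regular edges, but not near
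cusps and small gaps. At a cusp, on the scale $\Im\zeta=N^{-3/4}$ of the eigenvalue spacing, it is
$N^{-1/8}$, while ours is $N^{-1/4}$. Alt, Erd\H os, Kr\"uger and Nemish \cite{AEKN} removed all
lower bounds on the variances for spectral parameters away from the limiting spectrum.

For Wigner-type matrices, the local law of Ajanki, Erd\H os and Kr\"uger \cite{AEKwigner} assumes
uniform primitivity of the variance matrix and boundedness of the solution of the Dyson equation.
Optimal laws at cusps were proved by Erd\H os, Kr\"uger and Schr\"oder \cite{EKS} and, for correlated
matrices, by Erd\H os, Henheik and Riabov \cite{EHR}. They assume a bounded solution and a lower
bound on all variances, which the linearization of a Gram matrix never satisfies. Zero blocks can
produce power law singularities of the density at the origin. These were classified by Kr\"uger and
Renfrew \cite{KR}, and Ebke and Kr\"uger \cite{EK} computed the microscopic density there for
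Gaussian matrices with at most three blocks. For sample covariance matrices, the anisotropic laws of
Knowles and Yin \cite{KY}, Fan, Ma, Paquette and Wang \cite{FMPW}, and Ma and Misiakiewicz \cite{MM}
allow dependence within a column, which we do not. They concern columns with a common covariance and
regular parts of the spectrum.

The lower bounds and regularity conditions in these works serve to control the stability of the Dyson
equation. Without them there may be several unstable directions, and the components of $\Im m$ need
not be comparable. Our proof uses no stability analysis. As in \cite{AEK}, we pass to the Hermitian
matrix and its variance matrix
\begin{equation}\label{eq:lin}
 H=\begin{pmatrix}0&X\\X^*&0\end{pmatrix},\qquad \Sf=\begin{pmatrix}0&S\\S^t&0\end{pmatrix}.
\end{equation}
We give each index its own spectral parameter and remove the indices one at a time. After each removal
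we shift the remaining parameters so that the solution of the Dyson equation does not change. Along
this sequence, the error in the approximation of $\log|\det(H-Z)|$ is a martingale up to quadratic
terms. The shifts are holomorphic maps between products of half-planes, so they do not increase
hyperbolic distances. This fact takes the place of stability. A random order of removal and an
enlargement of some of the imaginary parts then allow us to sum the quadratic terms using only
$\ell^2$-bounds on the solution. The averaged law follows by differentiating in the spectral
parameters.

Several ingredients have precedents. The shift is a discrete form of the method of characteristics of
Pastur \cite{Pastur}, used for local laws by von Soosten and Warzel \cite{vSW} and in \cite{EHR,MM}.
Henheik and Knowles \cite{HK} avoid the comparison with a Gaussian ensemble by using a Bernoulli
flow. Cheng and Montanari \cite{CM} obtain deterministic equivalents for ridge regression from a
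martingale that adds samples one at a time while adjusting a regularization. Expanding a
log-determinant into martingale differences goes back to Girko. The hyperbolic metric was used to
solve the Dyson equation in \cite{HRS,QVE}, and the $\ell^2$-bound in Lemma~\ref{lem:basic} is taken
from \cite{QVE}.

\paragraph{Notation}
We write $[k]=\{1,\dots,k\}$ and $\ell=\log N$. Operations on vectors and inequalities between them are
meant componentwise, and a vector is identified with the corresponding diagonal matrix. The mean of
the components of $w$ is $\avg w$. For a matrix, $\|A\|$ is the operator norm,
$\|A\|_{\mathrm{HS}}^2=\Tr A^*A$, and $A_{IJ}$ is the submatrix with rows in $I$ and columns in $J$. For
a random variable, $\|Y\|_q=(\E|Y|^q)^{1/q}$.

\section{Main results}

Throughout, $X=(x_{ik})$ is a real or complex $p\times n$ matrix whose entries are independent and
centered, $s_{ik}=\E|x_{ik}|^2$ and $N=p+n$.

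\medskip\noindent\textbf{Assumptions.} There are constants $\mu_q$ and a matrix $T=(t_{ik})$ with
entries in $[0,1]$ such that
\begin{equation}\label{eq:moments}
 \E|x_{ik}|^q\le\mu_q\,t_{ik}^{q/2}\qquad\text{for all } i\in[p],\ k\in[n]\text{ and all integers }q\ge2,
\end{equation}
and \emph{one} of the following two conditions holds.
\begin{enumerate}
\item[(U)] (Upper bound) $t_{ik}=1/N$ for all $i,k$.
\item[(R)] (Nonnegative rank) There are $\kappa\ge1$ and vectors $a^r\in[0,\infty)^p$,
$b^r\in[0,\infty)^n$, $r\in[K]$, such that
\[ t_{ik}=\sum_{r=1}^Ka_i^rb_k^r\le\kappa s_{ik}\qquad\text{for all } i,k. \]
\end{enumerate}
The $\mu_q$ are the only model parameters. In particular, $\kappa$ and $K$ may depend on $N$. We set
\[
 \Gamma(\zeta):=\begin{cases}1+|\zeta|^{-4}&\text{under (U)},\\ \kappa^4K^6&\text{under (R)},\end{cases}
 \qquad\qquad \Db_L:=\{\zeta\in\Hb:\Im\zeta\ge N^{-L},\ |\zeta|\le N^L\}.
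\]
By \cite[Theorem~2.1(i)]{AEK}, equation \eqref{eq:dyson} has a unique holomorphic solution
$m\colon\Hb\to\Hb^p$, and $\avg{m(\zeta)}=\int(t-\zeta)^{-1}\nu(\dd t)$ for a probability measure $\nu$
supported in $[0,4N\max s_{ik}]$.

In the theorems below, $L\ge1$ and $\eps,\delta,D>0$ are arbitrary, and $C$ depends only on these
numbers and on the model parameters.

\begin{thm}[Averaged local law]\label{thm:av}
Assume (U) or (R). For every deterministic $w\in\C^p$ with $\|w\|_\infty\le1$,
\begin{equation}\label{eq:av}
 \P\bigg(\exists\,\zeta\in\Db_L:\ \bigg|\frac1p\sum_{i=1}^pw_i\big[R_{ii}(\zeta)-m_i(\zeta)\big]\bigg|
 >\frac{N^\eps\,\Gamma(\zeta)}{p\Im\zeta}\bigg)\le\frac C{N^D}.
\end{equation}
\end{thm}

Since $m$ may be unbounded, the entrywise law is naturally a statement about $1/R_{ii}$. Let
\[ \Psi(\zeta):=\sqrt{\frac{\avg{\Im m(\zeta)}}{N\Im\zeta}}+\frac1{N\Im\zeta}. \]

\begin{thm}[Entrywise local law]\label{thm:entry}
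Assume (U). With probability at least $1-CN^{-D}$, for all $\zeta\in\Db_L$ with
$\delta\le|\zeta|\le1/\delta$ and all $i,j\in[p]$, we have $|R_{ii}^{-1}-m_i^{-1}|\le N^\eps\Psi$, and
\begin{equation}\label{eq:entry}
 |R_{ij}-m_i\delta_{ij}|\le N^\eps|m_i||m_j|\Psi\qquad\text{whenever}\qquad
 N^\eps\Psi\max\{|m_i|,|m_j|\}\le1 .
\end{equation}
\end{thm}

\begin{thm}[Rigidity of the counting function]\label{thm:count}
Assume (U) or (R), and let $\lambda_1,\dots,\lambda_p$ be the eigenvalues of $XX^*$. With probability at
least $1-CN^{-D}$,
\[
 \big|\#\{i:\lambda_i>E\}-p\,\nu((E,\infty))\big|\le N^\eps\,\Gamma(E)\qquad
 \text{for all } E\in[N^{-L},N^L].
\]
\end{thm}

When $\Gamma$ is bounded, Theorems \ref{thm:av} and \ref{thm:count} are optimal up to the factor
$N^\eps$, already in the Marchenko--Pastur case.

\begin{rem}[Comparison with \cite{AEK}]
Assumptions (A) and (C) of \cite{AEK} imply (U). Its assumptions (B) (irreducibility) and (D)
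(comparable dimensions) are not needed here. If they hold, then $m$ is bounded in the bulk away from zero, by
\cite[Lemmas~3.1 and~3.8]{AEK}. Thus Theorems \ref{thm:av} and \ref{thm:entry} contain both bulk
estimates of \cite[Theorem~2.2]{AEK}. We do not revisit the stronger estimates at a fixed distance from
the limiting spectrum, nor the absence of eigenvalues there, for which \cite{AEKN} already needs no lower
bound. Theorem~\ref{thm:count} by itself leaves room for $N^\eps$ outliers. The square, block fully
indecomposable profiles treated near zero in \cite[Theorem~2.7]{AEK} need not satisfy (R) with bounded
$\kappa$ and $K$.
\end{rem}

\begin{rem}[The origin]
Under (U), some blow-up of $\Gamma$ at zero is necessary. Let $p=n$ and let $X$ be diagonal with
independent symmetric entries $\pm N^{-1/2}$. At $\zeta=\ii/N$ we have $R_{ii}=N/(1-\ii)$ and $m_i=Nc$, where
$-1/c=\ii-1/(1+c)$ and hence $c\ne1/(1-\ii)$. So the exponent $4$ in $\Gamma$ cannot be replaced by a
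number below $1$. We do not claim that $4$ is optimal.

Condition (R) holds with $K=1$ if $s_{ik}$ is comparable to a product $a_ib_k$, however the $a_i$ and
$b_k$ are distributed. It holds with bounded $K$ if $S$ consists of boundedly many blocks and the entries
within each block are comparable. The blocks may have arbitrary sizes and unrelated magnitudes, and
they may vanish.
\end{rem}

\subsection{Wigner-type matrices}

Let $H=(h_{xy})$ be a Hermitian $N\times N$ matrix whose entries $h_{xy}$, $x\le y$, are independent and
centered. Its variance matrix is $\Sf=(\sigma_{xy})$. We say that $H$ satisfies (U) or (R) if
\eqref{eq:moments} and the respective condition hold for $H$ and $\Sf$ with a symmetric $N\times N$ matrix
$T$. Let $G(z)=(H-z)^{-1}$, and let $M(z)\in\Hb^N$ be the unique solution of the \emph{quadratic vector
equation} $-1/M=z+\Sf M$. Then $\avg M$ is the Stieltjes transform of a compactly supported probability
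measure $\rho$ \cite[Theorem~2.1]{QVE}.

\begin{thm}[Local law for Wigner-type matrices]\label{thm:H}
Let $H$ satisfy (U) or (R), and let $w\in\C^N$ be deterministic with $\|w\|_\infty\le1$. The following
statements hold with probability at least $1-CN^{-D}$.
\begin{enumerate}[(i)]
\item For all $z\in\Db_L$, $\ \big|\sum_xw_x[G_{xx}(z)-M_x(z)]\big|\le N^\eps\,\Gamma(z^2)/\Im z$.
\item For all real $\tau$ with $N^{-L}\le|\tau|\le N^L$, the number of eigenvalues of $H$ in $(\tau,\infty)$
differs from $N\rho((\tau,\infty))$ by at most $N^\eps\,\Gamma(\tau^2)$.
\item Under (U), for all $z\in\Db_L$ with $\delta\le|z|\le1/\delta$ and all $I\subset[N]$ with one or two
elements,
\[
 \big\|(G_{II})^{-1}-\diag(1/M_x)_{x\in I}\big\|\le N^\eps\Psi_H,\qquad
 \Psi_H:=\sqrt{\frac{\avg{\Im M}}{N\Im z}}+\frac1{N\Im z}.
\]
\end{enumerate}
\end{thm}

\begin{rem}[Singular densities]
Consider a fixed block profile, with equal block sizes and variances of order $1/N$ or zero, for which $\rho$ has no
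atom. Kr\"uger and Renfrew \cite{KR} showed that $|\tau|^\gamma\rho(\tau)\to c>0$ as $\tau\to0$, with an
explicit $\gamma\in[0,1)$. If \eqref{eq:moments} holds with $T=\Sf$, then part (ii) applies at $\pm\tau$. It shows that
the $j$-th smallest singular value of $H$ equals
$(1+o(1))\big((1-\gamma)j/(2cN)\big)^{1/(1-\gamma)}$ for $N^\eps\le j=o(N)$, with probability at least $1-CN^{-D}$.
\end{rem}

\section{Quadratic vector equation}\label{sec:qve}

In this section $H$ is a fixed Hermitian $N\times N$ matrix, and $\Sf=(\sigma_{xy})$ and $(\hs_{xy})$ are
symmetric matrices with
\begin{equation}\label{eq:envelope}
 |h_{xy}|^2\le\hs_{xy},\qquad 0\le\sigma_{xy}\le\hs_{xy}\le N .
\end{equation}
Here and in Subsection~\ref{sec:bounded}, constants $C$ depend only on $L$, and $N$ is large depending only
on $L$.

\subsection{Vector-valued spectral parameters}

Let $H_k$ and $\Sf_k$ be the upper left $k\times k$ corners of $H$ and $\Sf$. For $Z\in\Hb^k$ we define
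$G(Z):=(H_k-Z)^{-1}$, and we let $M(Z)\in\Hb^k$ be the solution of
\begin{equation}\label{eq:qve}
 -\frac1M=Z+\Sf_kM .
\end{equation}
The value of $k$ is always read off from the length of $Z$. A scalar $z$ stands for
$(z,\dots,z)\in\Hb^N$. We write $\eta=\Im Z$ and $\eta_-=\min_x\eta_x$.

By \cite[Theorem~2.1]{QVE}, the equation $-1/u=\ii+a+Bu$ has a unique solution $u\in\Hb^k$ if $a$ is real
and $B$ is symmetric with nonnegative entries. Taking $u=\eta M$, $a=\Re Z/\eta$ and
$B=\eta^{-1}\Sf_k\eta^{-1}$ shows that $M(Z)$ exists and is unique. Imaginary parts in \eqref{eq:qve} and the
resolvent identity give
\begin{equation}\label{eq:ward}
 \omega:=\frac{\Im M}{|M|^2}=\eta+\Sf_k\Im M,\qquad
 \Im G_{xx}=\sum_y\eta_y|G_{xy}|^2=\sum_y\eta_y|G_{yx}|^2 .
\end{equation}
In particular $G_{xx}\in\Hb$ and $|M_x|,|G_{xx}|\le1/\eta_x$. We also have $\|\eta^{1/2}G\eta^{1/2}\|\le1$, since
this matrix is the resolvent of a Hermitian matrix at $\ii$.

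\begin{lem}\label{lem:basic}
The map $M$ is holomorphic on $\Hb^k$, and $\sum_x|M_x|^2\le4k/\min_x|Z_x|^2$.
\end{lem}

\begin{proof}
The matrix $F=|M|\Sf_k|M|$ is symmetric with nonnegative entries. By \eqref{eq:ward}, the positive vector
$f=\Im M/|M|$ satisfies $Ff<f$. Hence $\|F\|<1$ by the Schur test. Therefore
$M^{-2}-\Sf_k=|M|^{-1}(|M|^2/M^2-F)|M|^{-1}$ is invertible, and the implicit function theorem gives
holomorphy. Finally, \eqref{eq:qve} implies $|ZM|\le\mathbf 1+F\mathbf 1$ with $\mathbf 1=(1,\dots,1)$, and the
right-hand side has Euclidean norm at most $2\sqrt k$.
\end{proof}

Let $d$ be the distance on $\Hb$ given by the hyperbolic metric $|\dd z|/\Im z$. On $\Hb^k$ we set
\[
 d(Z,Z'):=\max_xd(Z_x,Z'_x),\qquad \cP(Z):=\{Z'\in\Hb^k:d(Z,Z')\le1/4\}.
\]
By the Schwarz--Pick lemma for polydiscs, holomorphic maps $\Hb^k\to\Hb^j$ do not increase $d$. The
functions $\log\Im z$ and $\log|z|$ are $1$-Lipschitz for $d$. Thus every holomorphic $f\colon\Hb^k\to\Hb$, and
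in particular each of $Z_x$, $M_x$, $-1/M_x$ and $G_{xx}$, satisfies
\begin{equation}\label{eq:harnack}
 \Im f(Z)\le\ee^{d(Z,Z')}\Im f(Z'),\qquad |f(Z)|\le\ee^{d(Z,Z')}|f(Z')| .
\end{equation}

The two errors that we shall estimate are, for $Z\in\Hb^k$ and $a\in\C^k$,
\[
 U(Z):=-\sum_x\log|M_x|+\frac12\Re\sum_{x,y}\sigma_{xy}M_xM_y-\log|\det(H_k-Z)|,\qquad
 \cE(Z;a):=\sum_xa_x(G_{xx}-M_x).
\]
Both vanish if $k=0$.

\begin{lem}\label{lem:U}
The function $U$ is the real part of a holomorphic function on $\Hb^k$, and
$2\,\partial U/\partial Z_x=G_{xx}-M_x$. Moreover,
\begin{equation}\label{eq:trivial}
 |G_{xx}-M_x|\le N^2(\eta_-^{-2}+\eta_-^{-3}),\qquad |U(Z)|\le N^3(\eta_-^{-1}+\eta_-^{-2}).
\end{equation}
\end{lem}

\begin{proof}
The first claim holds because $\Hb^k$ is simply connected. Differentiating \eqref{eq:qve} gives
$\dd M/M^2=\dd Z+\Sf_k\,\dd M$. Hence the differential of
$-\sum\log M_x+\frac12\sum\sigma_{xy}M_xM_y$ is $-\sum M_x\,\dd Z_x$. That of $-\log\det(H_k-Z)$ is
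$\sum G_{xx}\,\dd Z_x$.

The first bound follows from $G+Z^{-1}=Z^{-1}H_kG$, from $M+1/Z=-M(\Sf_kM)/Z$ and from \eqref{eq:envelope}.
These identities also show that $U(Z+\ii y\mathbf 1)\to0$ as $y\to\infty$. Integrating the derivative in $y$
gives the second bound.
\end{proof}

\subsection{Removing one index}

For $Z\in\Hb^k$ with $k\ge1$ we define two points of $\Hb^{k-1}$,
\[ Z^-:=(Z_x)_{x<k},\qquad \Phi(Z):=\big(Z_x+\sigma_{xk}M_k(Z)\big)_{x<k}. \]
Uniqueness in \eqref{eq:qve} shows that $M_x(\Phi(Z))=M_x(Z)$ for $x<k$. For $j\le k$, let
$Z_{[j]}\in\Hb^j$ be obtained from $Z$ by applying $\Phi$ exactly $k-j$ times. Then, for $x\le j$ and $Z'\in\Hb^k$,
\begin{equation}\label{eq:flow}
 (Z_{[j]})_x=Z_x+\sum_{l=j+1}^k\sigma_{xl}M_l(Z),\qquad M_x(Z_{[j]})=M_x(Z),\qquad
 d(Z_{[j]},Z'_{[j]})\le d(Z,Z').
\end{equation}
With $M=M(Z)$, $G^-=G(Z^-)$ and $x,y$ ranging over $[k-1]$, we set
\begin{align*}
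 \xi(Z)&:=M_k\Big(\sum_{x,y}h_{kx}G^-_{xy}h_{yk}-\sum_x\sigma_{kx}G^-_{xx}-h_{kk}\Big),&
 \alpha(Z)&:=|M_k|^2\max_x\frac{\hs_{kx}^2}{\eta_x^2},\\
 V(Z)&:=|M_k|^2\Big(\hs_{kk}+\sum_{x,y}\hs_{kx}\hs_{ky}|G^-_{xy}|^2\Big),&
 \beta(Z)&:=|M_k|^2\Big(\hs_{kk}+\sum_x\frac{\hs_{kx}^2\Im M_x}{\eta_x}\Big).
\end{align*}
An empty maximum is zero. Note that $\alpha$ and $\beta$ do not depend on $H$.

\begin{lem}[One step]\label{lem:step}
Let $Z\in\Db_L^k$ and $\alpha(Z)\le1/4$. There are $a,b\in\C^{k-1}$, independent of $H$ and satisfying
$|a|,|b|\le\Im\Phi(Z)$, with the following property. If $|\cE(\Phi(Z);a)|$ and $|\cE(\Phi(Z);b)|$ are at most
$\Lambda$, where $\Lambda\ge1$, then
\begin{equation}\label{eq:step}
 V\le2(\beta+\alpha\Lambda),\qquad
 \big|U(Z)-U(\Phi(Z))-\Re\xi\big|\le C\ell\big(|\xi|^2+\beta+\alpha\Lambda^2\big).
\end{equation}
\end{lem}

\begin{proof}
Let $a_x=M_k\sigma_{kx}/\sqrt\alpha$ and $b_x=|M_k|^2\hs_{kx}^2/(\alpha\eta_x)$, or $a=b=0$ if $\alpha=0$. Then
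$|a_x|,|b_x|\le\eta_x\le\Im\Phi(Z)_x$. Write $G'=G(\Phi(Z))$.

We begin with $V$. Since $|\sigma_{xk}M_k|\le\eta_x/2$ and $\Im M_k>0$, we have $d(Z^-,\Phi(Z))\le1/2$. We use
$2\hs_{kx}\hs_{ky}\le\hs_{kx}^2\eta_y/\eta_x+\hs_{ky}^2\eta_x/\eta_y$, then \eqref{eq:ward}, and then
\eqref{eq:harnack}, to get
\[
 \sum_{x,y}\hs_{kx}\hs_{ky}|G^-_{xy}|^2\le\sum_x\frac{\hs_{kx}^2}{\eta_x}\Im G^-_{xx}
 \le2\sum_x\frac{\hs_{kx}^2}{\eta_x}\Im G'_{xx}.
\]
Hence $V\le2\beta+2\alpha\Im\cE(\Phi(Z);b)$, which gives the first claim.

Let $\Sigma=\diag(\sigma_{kx})_{x<k}$, and let $\lambda_j$ be the eigenvalues of $M_k\Sigma G^-$. They are also the
eigenvalues of $A=M_k\Sigma^{1/2}G^-\Sigma^{1/2}$. Therefore $|\lambda_j|\le\|A\|\le\sqrt\alpha\le1/2$, and Schur's
inequality gives $\sum|\lambda_j|^2\le\|A\|_{\mathrm{HS}}^2\le V$. From
$H_{k-1}-\Phi(Z)=(1-M_k\Sigma G^-)(H_{k-1}-Z^-)$ we obtain
\begin{equation}\label{eq:det1}
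 \frac{\det(H_{k-1}-\Phi(Z))}{\det(H_{k-1}-Z^-)}=\prod_j(1-\lambda_j),\qquad
 M_k\Tr\Sigma G'=\sum_j\frac{\lambda_j}{1-\lambda_j}.
\end{equation}
Put $\Delta=M_k\sum_x\sigma_{kx}(G^-_{xx}-M_x)$, and define $\Delta'$ in the same way with $G'$ in place of
$G^-$. Then
\begin{equation}\label{eq:Delta}
 |\Delta'|=\sqrt\alpha\,|\cE(\Phi(Z);a)|\le\sqrt\alpha\,\Lambda,\qquad
 |\Delta'-\Delta|=\Big|\sum_j\frac{\lambda_j^2}{1-\lambda_j}\Big|\le2V .
\end{equation}
The Schur complement formula and the $k$-th component of \eqref{eq:qve} yield
\begin{equation}\label{eq:det2}
 M_k\frac{\det(H_k-Z)}{\det(H_{k-1}-Z^-)}=\frac{M_k}{G_{kk}(Z)}
 =M_k\Big(h_{kk}-Z_k-\sum_{x,y}h_{kx}G^-_{xy}h_{yk}\Big)=1-u,
\end{equation}
where $u:=\xi+\Delta-\sigma_{kk}M_k^2$. Let $\phi(v):=\log|1-v|+\Re v$. By \eqref{eq:det1}, \eqref{eq:det2} and
$\sum\lambda_j=M_k\Tr\Sigma G^-$,
\begin{align}
 U(Z)-U(\Phi(Z))&=-\log|1-u|+\sum_j\log|1-\lambda_j|
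 +\Re\Big(M_k\sum_{x<k}\sigma_{kx}M_x+\frac{\sigma_{kk}M_k^2}2\Big)\notag\\
 &=\Re\xi-\frac12\Re(\sigma_{kk}M_k^2)-\phi(u)+\sum_j\phi(\lambda_j).\label{eq:increment}
\end{align}
The terms linear in $\Delta$ have cancelled.

We have $|\phi(v)|\le|v|^2$ for $|v|\le1/2$. So the second and the last term in \eqref{eq:increment} are each
at most $V$ in modulus. By \eqref{eq:qve} and \eqref{eq:envelope}, $|M_k|^{-1}\le2N^{L+2}$. Thus
\eqref{eq:det2} implies $|1-u|\ge N^{-C}$, and so $|\phi(u)|\le C\ell\min\{|u|,|u|^2\}$, whatever the size of $u$.
If $u=u_1+u_2$, then $\min\{|u|,|u|^2\}\le2|u_1|^2+2|u_2|$, as one sees by distinguishing $|u_2|\le1$ and
$|u_2|>1$. We take $u_1=\xi+\Delta'$, so that $|u_2|\le3V$ by \eqref{eq:Delta}. This gives
$|\phi(u)|\le C\ell(|\xi|^2+\alpha\Lambda^2+V)$ and completes the proof.
\end{proof}

\subsection{The order of removal}

For $Z\in\Hb^N$, with $\omega$ as in \eqref{eq:ward}, we define $\cA=\sum_k\cA_k$ and $\cB=\sum_k\cB_k$ by
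\[
 \cA_k(Z):=|M_k|^2\max_{x\in[N]}\frac{\hs_{kx}^2}{\eta_x\omega_x},\qquad
 \cB_k(Z):=|M_k|^2\Big(\hs_{kk}+\sum_{x=1}^N\hs_{kx}^2|M_x|^2\Big).
\]
The numbers $\cA(Z)$, $\cB(Z)$ and $U(Z)$ are unchanged if the indices of $H$, $\Sf$, $\hs$ and $Z$ are
relabelled simultaneously. The points $Z_{[k]}$ do depend on the labelling.

\begin{lem}[Ordering]\label{lem:order}
Let $0<A\le\ell^{-2}$ and $B>0$. Let $\mathcal Z\subset\Hb^N$ be a set of at most $\ell^3$ points, at each of which
$\cA\le A$ and $\cB\le B$. The indices can be labelled so that
\[
 \sum_{k=1}^N\alpha(Z_{[k]})\le\ell^5A,\qquad\sum_{k=1}^N\beta(Z_{[k]})\le\ell^5B\qquad
 \text{for all }Z\in\mathcal Z .
\]
\end{lem}

\begin{proof}
Let $\tau_1,\dots,\tau_N$ be independent and uniform on $[0,1]$. For $Z\in\mathcal Z$, $x\in[N]$ and $s\in(0,1]$
put
\[
 \eta_x(s):=\eta_x+\sum_lY_l,\qquad Y_l:=\mathbf 1(\tau_l<s)\,\sigma_{xl}\Im M_l .
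\]
By \eqref{eq:ward}, the mean $\bar\eta:=\E\eta_x(s)=(1-s)\eta_x+s\omega_x$ is at least $\max\{\eta_x,s\omega_x\}$.
The definition of $\cA$ gives $\sum_l\E Y_l^2\le sA\eta_x\omega_x\le A\bar\eta^2$. Since
$\ee^{-y}\le1-y+y^2/2$ for $y\ge0$, we have
$\E\exp(t(\bar\eta-\eta_x(s)))\le\exp(t^2A\bar\eta^2/2)$ for $t\ge0$. Markov's inequality yields
\[ \P\big(\eta_x(s)\le s\omega_x/2\big)\le\P\big(\eta_x(s)\le\bar\eta/2\big)\le\ee^{-1/(8A)}\le\ee^{-\ell^2/8}. \]
We take a union bound over $Z$, $x$ and the powers of two $s\in[N^{-2}/2,1]$, and use that $\eta_x(s)$ increases
in $s$. With probability $1-o(1)$, we then have
\begin{equation}\label{eq:goodorder}
 \tau_k\ge N^{-2},\qquad\eta_x(\tau_k)\ge\max\{\eta_x,\tau_k\omega_x/4\}\qquad
 \text{for all }k,x\in[N],\ Z\in\mathcal Z .
\end{equation}
Moreover, $\E[\tau_k^{-1}\mathbf 1(\tau_k\ge N^{-2})]=2\ell$. Hence, with probability at least $1/2$,
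\begin{equation}\label{eq:markov}
 \sum_{Z\in\mathcal Z}\sum_k\Big(\frac{\cA_k(Z)}A+\frac{\cB_k(Z)}B\Big)\frac{\mathbf 1(\tau_k\ge N^{-2})}{\tau_k}
 \le8\ell^4 .
\end{equation}
Fix distinct $\tau_k$ satisfying \eqref{eq:goodorder} and \eqref{eq:markov}, and relabel so that
$\tau_1>\dots>\tau_N$. Then $\Im(Z_{[k]})_x=\eta_x(\tau_k)$ by \eqref{eq:flow}. So \eqref{eq:goodorder} and
$\Im M_x/\omega_x=|M_x|^2$ give $\alpha(Z_{[k]})\le4\cA_k/\tau_k$ and $\beta(Z_{[k]})\le4\cB_k/\tau_k$. Summing over $k$
and using \eqref{eq:markov} proves the lemma.
\end{proof}

\subsection{Regularization}

We shall need $\cA$ to be small. This may fail at the spectral parameter of interest, because some components of
$\omega$ may be tiny. We therefore enlarge the corresponding components of $\eta$. The next definition measures the
cost of doing so. For $y\ge1$ write $Z^{(y)}:=\Re Z+\ii y\Im Z$, so that $d(Z^{(y)},Z)=\log y$.

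\begin{defi}\label{def:adm}
Let $\Theta\ge1$. A point $Z\in\Hb^N$ is \emph{$\Theta$-admissible} if there is a continuous map
$g\colon Z+\ii[0,\infty)^N\to(0,\infty)^N$ such that, at every point $W$ of its domain,
\begin{equation}\label{eq:gauge}
 g(W^{(y)})\le y\,g(W)\ \text{ for } y\ge1,\qquad
 \sum_k|M_k|^2\max_x\frac{\hs_{kx}^2}{g_x\omega_x}\le1,\qquad \sum_xg_x\Im M_x\le\Theta .
\end{equation}
\end{defi}

\begin{lem}[Admissible points]\label{lem:adm}
\begin{enumerate}[(i)]
\item If all $\hs_{xy}$ equal the same number $\hs>0$, then every $Z\in\Hb^N$ is $\Theta$-admissible with
$\Theta=1+(4N\hs)^2/\min_x|Z_x|^4$.
\item If $\hs_{xy}=\sum_{r=1}^Ka_x^rb_y^r\le\kappa\sigma_{xy}$ with $a^r,b^r\in[0,\infty)^N$, then every
$Z\in\Hb^N$ is $\Theta$-admissible with $\Theta=1+\kappa^2K^3$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) By Lemma~\ref{lem:basic}, $\sum|M_x|^2\le B:=4N/\min_x|Z_x|^2$ on $Z+\ii[0,\infty)^N$. Let
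$g_x=\hs^2B/\omega_x$. The first condition in \eqref{eq:gauge} follows from \eqref{eq:harnack}, as
$\omega_x=\Im(-1/M_x)$. The second is immediate. For the third,
$\sum g_x\Im M_x=\hs^2B\sum|M_x|^2\le(\hs B)^2$.

(ii) We discard all $r$ with $a^r=0$ or $b^r=0$, and set
\[
 P_r:=\sum_xa_x^r\Im M_x,\qquad B_r:=\sum_k(b_k^r)^2|M_k|^2,\qquad
 g_x:=\frac{\eta_x}N+\kappa^2K^2\sum_r\frac{a_x^r}{P_r}.
\]
The first condition again follows from \eqref{eq:harnack}, and the third from $\eta_x\Im M_x\le1$. For the
second we use \eqref{eq:ward} twice, together with the symmetry of $\Sf$:
\[
 \omega_k\ge\sum_x\sigma_{xk}\Im M_x\ge\frac{b_k^rP_r}\kappa,\qquad
 \omega_x\ge\sum_k\sigma_{xk}|M_k|^2\omega_k\ge\frac{a_x^rB_rP_r}{\kappa^2}.
\]
Thus $g_x\omega_x\ge K^2(a_x^r)^2B_r$ for every $r$. Since $\hs_{kx}^2\le K\sum_r(a_x^rb_k^r)^2$, we get
$\hs_{kx}^2/(g_x\omega_x)\le K^{-1}\sum_r(b_k^r)^2/B_r$. It remains to multiply by $|M_k|^2$ and to sum over $k$.
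\end{proof}

\begin{lem}[Regularization]\label{lem:reg}
Let $Z\in\Db_L^N$ be $\Theta$-admissible and let $1\le Q\le N^2$. There is $\psi\in[0,N^{L+3}]^N$, independent of $H$, such that
$\wt Z=Z+\ii\psi$ satisfies
\[
 \sum_x\psi_x\Im M_x(\wt Z)\le Q\Theta,\qquad\text{and}\qquad
 \cA(\wt Z^{(y)})\le\frac2Q,\quad\cB(\wt Z^{(y)})\le2\Theta\quad\text{for all }y\ge1 .
\]
\end{lem}

\begin{proof}
Brouwer's theorem on $[0,N^{L+3}]^N$ provides a solution of
$\psi_x=\min\{Qg_x(Z+\ii\psi),N^{L+3}\}$, $x\in[N]$. The first claim follows from the third condition in
\eqref{eq:gauge}.

We now evaluate all quantities at $\wt Z^{(y)}$. If $\psi_x<N^{L+3}$, then $\eta_x\ge yQg_x(\wt Z)\ge Qg_x$. By
\eqref{eq:gauge}, these $x$ contribute at most $1/Q$ to $\cA$. The other $x$ have
$\eta_x\omega_x\ge N^{2L+6}$. They contribute at most $N^{-3}$, because $|M_k|\le N^L$ and $\hs_{kx}\le N$.
For $\cB$, we use $|M_x|^2=\Im M_x/\omega_x$, the Cauchy--Schwarz inequality and \eqref{eq:gauge}:
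\begin{gather*}
 \sum_{k,x}|M_k|^2\hs_{kx}^2|M_x|^2=\sum_{k,x}|M_k|^2\frac{\hs_{kx}^2}{g_x\omega_x}\,g_x\Im M_x\le\Theta,\\
 \Big(\sum_k|M_k|^2\hs_{kk}\Big)^2\le\sum_k\frac{|M_k|^2\hs_{kk}^2}{g_k\omega_k}\;\sum_kg_k\Im M_k\le\Theta.\qedhere
\end{gather*}
\end{proof}

\section{Local laws}

\subsection{Matrices with bounded entries}\label{sec:bounded}

In this subsection $H$ is a Wigner-type matrix with variance matrix $\Sf$, and \eqref{eq:envelope} holds
almost surely for deterministic $\hs_{xy}$.

\begin{thm}\label{thm:core}
Let $Z\in\Db_L^N$, and suppose that every point of $\cP(Z)$ is $\Theta$-admissible. For $N\ge N_0(L)$ and every
deterministic $a\in\C^N$ with $|a|\le\Im Z$,
\[ \P\big(|\cE(Z;a)|>\ell^{32}\Theta^2\big)\le\ee^{-\ell^3}. \]
\end{thm}

We use two tools. The first bounds derivatives of $U$ on a slightly enlarged ball by a few values of $U$ in
the original ball. Its proof is given in the appendix.

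\begin{lem}[Extrapolation]\label{lem:extra}
There is $\theta\ge1/(C\ell)$, depending only on $L$ and $N$, with the following property. Let
$Z^\circ\in\Db_L^k$, $d(Z,Z^\circ)\le1/4+\theta$ and $|a|\le\Im Z$. Then there is a set
$\mathcal N\subset\cP(Z^\circ)$ of at most $C\ell^2$ points, independent of $H$, such that
\[ |\cE(Z;a)|\le C\ell^2\Big(1+\max_{\mathcal N}|U|\Big). \]
\end{lem}

The second tool is the inequality $\|\sum Y_j\|_q^2\le(q-1)\sum\|Y_j\|_q^2$ for real martingale differences
$Y_j$ and $q\ge2$ \cite[Theorem~2.1]{Rio}. For complex martingale differences it gives
\begin{equation}\label{eq:rio}
 \Big\|\sum_jY_j\Big\|_q^2\le2q\sum_j\|Y_j\|_q^2 .
\end{equation}
Let $y_x$ be independent, centered complex random variables with $|y_x|\le1$. For a deterministic matrix $A$,
the difference $y^*Ay-\E y^*Ay$ is the sum over $x$ of the martingale differences
$A_{xx}(|y_x|^2-\E|y_x|^2)+\bar y_x\sum_{v<x}A_{xv}y_v+y_x\sum_{v<x}A_{vx}\bar y_v$. Applying \eqref{eq:rio} to the
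outer sum and to the two inner sums gives the Hanson--Wright type bound
\begin{equation}\label{eq:hw}
 \|y^*Ay-\E y^*Ay\|_q\le Cq\|A\|_{\mathrm{HS}} .
\end{equation}

\begin{pro}[Regularized parameters]\label{pro:boot}
Let $\wt Z\in\Db_L^N$ and $\Theta\ge1$. Suppose that $\cA(\wt Z^{(y)})\le\ell^{-28}/\Theta$ and
$\cB(\wt Z^{(y)})\le2\Theta$ for all $y\ge1$. Then
\[ \P\big(|U(Z)|>\ell^{15}\Theta\big)\le\ee^{-\ell^4/2}\qquad\text{for every }Z\in\cP(\wt Z). \]
\end{pro}

\begin{proof}
\emph{Step 1: a chain of balls.} Take $\theta$ from Lemma~\ref{lem:extra}, with $2L+5$ in place of $L$. Let
$t_*=\lceil(L+4)\ell/\theta\rceil\le C\ell^2$, and for $t=0,\dots,t_*$ let
\[ Z^t:=\wt Z^{(y_t)},\qquad y_t:=N^{(L+4)(1-t/t_*)}. \]
Then $\Im Z^0\ge N^4$, $Z^{t_*}=\wt Z$ and $d(Z^t,Z^{t+1})\le\theta$. We label the indices as provided by
Lemma~\ref{lem:order} for the set of all $Z^t$. This labelling does not depend on $H$. By \eqref{eq:flow}, the
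balls $\cP(Z^t_{[k]})$ lie in $\Db_{2L+5}^k$. Define
\[ \pi_t:=\max_{0\le k\le N}\ \sup_{Z\in\cP(Z^t_{[k]})}\P\big(|U(Z)|>\ell^{15}\Theta\big). \]
By \eqref{eq:trivial}, $\pi_0=0$. We will show that
\begin{equation}\label{eq:rec}
 \pi_{t+1}\le N^2\pi_t+2\ee^{-\ell^4}.
\end{equation}
This implies $\pi_{t_*}\le2t_*N^{2t_*}\ee^{-\ell^4}\le\ee^{-\ell^4/2}$, which contains the claim.

\emph{Step 2: a priori bounds.} Fix $k$ and $Z\in\cP(Z^{t+1}_{[k]})$. By \eqref{eq:flow}, for all $j\le k$,
\begin{equation}\label{eq:stay}
 d(Z_{[j]},Z^{t+1}_{[j]})\le\tfrac14,\qquad d(Z_{[j]},Z^t_{[j]})\le\tfrac14+\theta .
\end{equation}
Let $\alpha_j,\beta_j,\xi_j,V_j$ be the values of $\alpha,\beta,\xi,V$ at $Z_{[j]}$. By \eqref{eq:harnack} and the first
bound in \eqref{eq:stay}, $\alpha_j$ and $\beta_j$ are at most $\ee$ times the corresponding values at
$Z^{t+1}_{[j]}$. So Lemma~\ref{lem:order} gives
\begin{equation}\label{eq:sums}
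 \sum_j\alpha_j\le C\ell^{-23}\Theta^{-1},\qquad\sum_j\beta_j\le C\ell^5\Theta .
\end{equation}
In particular, Lemma~\ref{lem:step} applies at every $Z_{[j]}$ and provides deterministic vectors $a^j,b^j$. Set
$\Lambda=\ell^{18}\Theta$, and let $\Omega$ be the event that $|\cE(Z_{[j-1]};a^j)|\le\Lambda$ and
$|\cE(Z_{[j-1]};b^j)|\le\Lambda$ for all $j\in[k]$. By the second bound in \eqref{eq:stay}, we may apply
Lemma~\ref{lem:extra} to these quantities with $Z^\circ=Z^t_{[j-1]}$. A union bound gives
$\P(\Omega^c)\le CN\ell^2\pi_t\le N^2\pi_t$.

\emph{Step 3: the martingale.} Let $v_j=2(\beta_j+\alpha_j\Lambda)$ and $Y_j=\xi_j\mathbf 1(V_j\le v_j)$. By
\eqref{eq:sums}, $v:=\sum v_j\le C\ell^5\Theta$. On $\Omega$ we have $Y_j=\xi_j$ by the first bound in \eqref{eq:step}. Summing the
second bound over $j\in[k]$ gives, on $\Omega$,
\begin{equation}\label{eq:telescope}
 |U(Z)|\le\Big|\sum_jY_j\Big|+C\ell\sum_j|Y_j|^2+C\ell^{14}\Theta .
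\end{equation}
Both $V_j$ and the resolvent in $\xi_j$ are functions of $H_{j-1}$, while $h_{1j},\dots,h_{jj}$ are independent of each
other and of $H_{j-1}$. Thus the $Y_j$ are martingale differences for the filtration generated by the $H_j$. We apply
\eqref{eq:hw} conditionally on $H_{j-1}$ to $y_x=h_{xj}/\hs_{xj}^{1/2}$, where $0/0:=0$. This gives
$\|Y_j\|_q\le Cq\sqrt{v_j}$ for all $q\ge2$. By \eqref{eq:rio} and the triangle inequality,
\[
 \Big\|\sum_jY_j\Big\|_q\le Cq^{3/2}\sqrt v,\qquad
 \Big\|\sum_j|Y_j|^2\Big\|_q\le\sum_j\|Y_j\|_{2q}^2\le Cq^2v .
\]
We choose $q=\ell^4$ and use Markov's inequality. Outside an event of probability $2\ee^{-\ell^4}$, the right-hand
side of \eqref{eq:telescope} is at most $C\ell^{14}\Theta\le\ell^{15}\Theta$. This proves \eqref{eq:rec}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:core}]
Since $|\cE(Z;a)|\le2N$, we may assume $\Theta\le N$. By Lemma~\ref{lem:extra} with $Z^\circ=Z$, it suffices to
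show that every $\Theta$-admissible $W\in\Db_{L+1}^N$ satisfies
\begin{equation}\label{eq:Ubound}
 \P\big(|U(W)|>C\ell^{29}\Theta^2\big)\le C\ell^2\ee^{-\ell^4/2}.
\end{equation}
Apply Lemma~\ref{lem:reg} to $W$ with $Q=2\ell^{28}\Theta$. The resulting point $\wt W=W+\ii\psi\in\Db_{L+5}^N$
satisfies the assumptions of Proposition~\ref{pro:boot}, and $\psi\le\Im\wt W$. By that proposition and
Lemma~\ref{lem:extra}, we have $|U(\wt W)|\le\ell^{15}\Theta$ and $|\cE(\wt W;\psi)|\le\ell^{18}\Theta$ outside an event of
probability $C\ell^2\ee^{-\ell^4/2}$. Assume these two bounds, and let
\[ f(y):=\sum_x\psi_x\big(\Im G_{xx}+\Im M_x\big)(W+\ii y\psi),\qquad 0\le y\le1. \]
Then $f(1)\le2Q\Theta+\ell^{18}\Theta\le C\ell^{28}\Theta^2$. Since
$d(W+\ii y\psi,\wt W)\le\log\min\{1/y,N^C\}$, inequality \eqref{eq:harnack} gives
$f(y)\le\min\{1/y,N^C\}f(1)$. By Lemma~\ref{lem:U},
\[ \Big|\frac{\dd}{\dd y}U(W+\ii y\psi)\Big|=\big|\Im\cE(W+\ii y\psi;\psi)\big|\le f(y). \]
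Integrating over $y\in[0,1]$ yields $|U(W)-U(\wt W)|\le C\ell f(1)$, and \eqref{eq:Ubound} follows.
\end{proof}

\subsection{Local law for $H$}

\begin{proof}[Proof of Theorem~\ref{thm:H}]
Constants may now depend on $L,\eps,\delta,D$ and the model parameters. We may assume that $\eps\le1$ and that $N$ is
large. Set $\gamma=\eps/20$.

\emph{Truncation.} We first bound the entries without changing their means and variances. Let
$y=h_{xv}/t_{xv}^{1/2}$ for an entry with $t_{xv}>0$, and let
$\pi=N^{-2\gamma}\E[|y|^2\mathbf 1(|y|>N^\gamma)]$. Then $\P(|y|>N^\gamma)\le\pi\le\mu_qN^{-\gamma q}$ for every $q\ge2$.
If $\pi=0$ we leave $y$ unchanged. Otherwise, on an enlarged probability space, let $\Omega$ be the union of
$\{|y|>N^\gamma\}$ and an independent event of probability $\pi$. Then $\pi\le\P(\Omega)\le2\pi$, and hence
$\E[|y|^2\mid\Omega]\le2N^{2\gamma}$. On $\Omega$ we replace $y$ by $c\pm s$ with an independent fair sign, where $c$ and
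$s^2$ are the mean and the variance of $y$ given $\Omega$. This preserves $\E y$ and $\E|y|^2$, keeps real
variables real, and gives a variable bounded by $2N^\gamma$.

We do this independently for all $x\le v$. The new matrix equals $H$ with probability at least $1-CN^{-D}$. So we may
assume \eqref{eq:envelope} with $\hs_{xy}=4N^{2\gamma}t_{xy}$.

\emph{Proof of (i).} Fix $z\in\Db_L$. All components of a point of $\cP(z)$ have modulus at least
$\ee^{-1/4}|z|$. Under (U) we use Lemma~\ref{lem:adm}(i). Under (R) we use Lemma~\ref{lem:adm}(ii) with
$4N^{2\gamma}\kappa$ in place of $\kappa$. In both cases, all points of $\cP(z)$ are $\Theta$-admissible with
$\Theta^2\le CN^{8\gamma}\Gamma(z^2)$. Theorem~\ref{thm:core} with $a=w\Im z$ gives
\begin{equation}\label{eq:avH}
 \Big|\sum_xw_x[G_{xx}(z)-M_x(z)]\Big|\le\frac{N^{9\gamma}\,\Gamma(z^2)}{\Im z}
\end{equation}
with probability at least $1-\ee^{-\ell^3}$, and with a factor $N^{\gamma/2}$ to spare. On $\Db_L$, the left-hand side and the
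logarithm of the right-hand side are $N^C$-Lipschitz, and the right-hand side is at least $N^{-L}$. A union bound over a
net of polynomial size therefore gives \eqref{eq:avH} simultaneously for all $z\in\Db_L$.

\emph{Proof of (ii).} We work on the event that \eqref{eq:avH} holds for $w=\mathbf 1$ on $\Db_{L+6}$. Let $\mu$ be
the counting measure of the eigenvalues of $H$. Put $\eta_0=N^{-L-3}$, $h=N\eta_0$ and
\[
 f(t):=\frac12+\frac1\pi\arctan\frac t{\eta_0}=\frac12+\frac1\pi\int_{\eta_0}^\infty\Re\frac{1}{t-\ii y}\,\dd y .
\]
Let $\tau'=\tau\pm h$. We use \eqref{eq:avH} for $y\le N^5$ and \eqref{eq:trivial} for $y>N^5$ to obtain
\[
 \Big|\int f(t-\tau')\,(\mu-N\rho)(\dd t)\Big|
 \le\frac1\pi\int_{\eta_0}^\infty\Big|\sum_x(G_{xx}-M_x)(\tau'+\ii y)\Big|\,\dd y\le C\ell N^{9\gamma}\Gamma(\tau^2).
\]
Since $0\le f\le1$ and $|f(t)-\mathbf 1(t>0)|\le1/N$ for $|t|\ge h$, we have
\[
 \mathbf 1(t>\tau+2h)-\tfrac2N\le f(t-\tau-h)-\tfrac1N\le\mathbf 1(t>\tau)
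 \le f(t-\tau+h)+\tfrac1N\le\mathbf 1(t>\tau-2h)+\tfrac2N .
\]
Therefore
\[ |(\mu-N\rho)((\tau,\infty))|\le C\ell N^{9\gamma}\Gamma(\tau^2)+2+N\rho([\tau-2h,\tau+2h]). \]
By Lemma~\ref{lem:basic}, the last term is at most $4Nh\avg{\Im M(\tau+2\ii h)}\le8Nh/|\tau|\le1$.

\emph{Proof of (iii).} Fix $z$ and $I$, and let $G^{(I)}=(H_{I^cI^c}-z)^{-1}$, extended by zeros to an $N\times N$
matrix. By the Schur complement formula and \eqref{eq:qve}, the entry $(x,y)$ of the matrix to be estimated is
\begin{equation}\label{eq:schurI}
 h_{xy}-\Big(\sum_{u,v}h_{xu}G^{(I)}_{uv}h_{vy}-\delta_{xy}\sum_u\sigma_{xu}G^{(I)}_{uu}\Big)
 -\delta_{xy}\sum_u\sigma_{xu}\big(G^{(I)}_{uu}-M_u\big).
\end{equation}
The difference $G-G^{(I)}=G_{[N]I}(G_{II})^{-1}G_{I[N]}$ has rank at most two and norm at most $2/\Im z$. Its trace
norm is thus at most $4/\Im z$. So \eqref{eq:avH} also holds for $G^{(I)}$, up to a constant factor. With
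$w_u=N\sigma_{xu}/\mu_2$, this bounds the last term in \eqref{eq:schurI} by $CN^{9\gamma}\Psi_H$. With $w=\mathbf 1$, it gives
\[ N^{-2}\|G^{(I)}\|_{\mathrm{HS}}^2=\frac{\Im\Tr G^{(I)}}{N^2\Im z}\le CN^{9\gamma}\Psi_H^2 . \]
The first bracket in \eqref{eq:schurI} is a centered quadratic form in the variables $h_{ux}$, $u\notin I$, $x\in I$. These
are independent of each other and of $G^{(I)}$. By \eqref{eq:hw} with $q=\ell^2$, the bracket is at most
$C\ell^2N^{2\gamma-1}\|G^{(I)}\|_{\mathrm{HS}}$ with probability at least $1-\ee^{-\ell^2}$.

Finally, Lemma~\ref{lem:basic} gives $|M_x|^{-1}\le|z|+2\mu_2/|z|\le C$. Hence
$\Im M_x/\Im z\ge|M_x|^2\ge1/C$ for all $x$, and so $|h_{xy}|\le2N^{\gamma-1/2}\le CN^\gamma\Psi_H$. Altogether,
\eqref{eq:schurI} is at most $CN^{9\gamma}\Psi_H$. It is $N^C$-Lipschitz in $z\in\Db_L$, as is $\log\Psi_H$ by
\eqref{eq:harnack}. A union bound over $I$ and over a net finishes the proof.
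\end{proof}

\subsection{Local law for Gram matrices}

\begin{proof}[Proofs of Theorems \ref{thm:av}, \ref{thm:entry} and \ref{thm:count}]
Define $H$ by \eqref{eq:lin}. If $X$ satisfies (U), so does $H$. If $X$ satisfies (R), then $H$ satisfies (R) with $2K$
in place of $K$. For $\zeta\in\Db_L$ let $z=\sqrt\zeta\in\Hb$. Then $\Im\zeta\le2|z|\Im z$, and so $z\in\Db_{3L}$. For
$i,j\in[p]$ we have
\begin{equation}\label{eq:transfer}
 R_{ij}(\zeta)=G_{ij}(z)/z,\qquad m_i(\zeta)=M_i(z)/z .
\end{equation}
The first identity is the Schur complement formula. The second is the construction of $m$ in the proof of
\cite[Theorem~2.1(i)]{AEK}. We apply Theorem~\ref{thm:H} with $3L$ and $\eps/2$ in place of $L$ and $\eps$. Part (i), for
the vector $(w,0)$, gives Theorem~\ref{thm:av}.

By \eqref{eq:qve} and the block form of $\Sf$, the sums of $1+zM_x$ over $x\le p$ and over $x>p$ coincide. Hence
$N\avg{M(z)}=2pz\avg{m(z^2)}+(p-n)/z$. In terms of measures,
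\begin{equation}\label{eq:rhonu}
 N\rho=p\,(\nu_++\nu_-)+(n-p)\delta_0,
\end{equation}
where $\nu_\pm$ is the image of $\nu$ under $t\mapsto\pm\sqrt t$. The positive eigenvalues of $H$ are the square roots of
the positive $\lambda_i$. So Theorem~\ref{thm:count} follows from part (ii) with $\tau=\sqrt E$.

Now assume (U) and $\delta\le|\zeta|\le1/\delta$. Since $\nu$ is supported in $[0,4\mu_2]$, \eqref{eq:rhonu} gives
\[
 \frac{\avg{\Im M(z)}}{\Im z}=\int\frac{\rho(\dd t)}{|t-z|^2}
 \le\int\frac{2(t+|\zeta|)}{|t-\zeta|^2}\,\nu(\dd t)+\frac1{|\zeta|}
 \le C\int\frac{\nu(\dd t)}{|t-\zeta|^2}=C\,\frac{\avg{\Im m(\zeta)}}{\Im\zeta}.
\]
Thus $\Psi_H(z)\le C\Psi(\zeta)$. Let $I=\{i,j\}$ and $m_I=\diag(m_x)_{x\in I}$. By part (iii) and \eqref{eq:transfer},
the matrix $Y=(R_{II})^{-1}-m_I^{-1}$ has norm at most $N^\eps\Psi/2$. For $i=j$ this is the first claim of
Theorem~\ref{thm:entry}. Under the condition in \eqref{eq:entry} we have $\|m_IY\|\le1/2$, and the second claim follows from
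\[ R_{II}-m_I=-m_I\,Y(1+m_IY)^{-1}m_I .\qedhere \]
\end{proof}

\appendix
\section{Appendix: Proof of the extrapolation lemma}

The argument is a discrete variant of Bernstein's inequality for polynomials.

\begin{proof}[Proof of Lemma~\ref{lem:extra}]
By \eqref{eq:trivial}, $|U|\le B:=6N^{2L+3}$ at all points whose imaginary part is at least $\Im Z^\circ/2$. Let
$J\ge4$ be the smallest integer with $4B(5/8)^J\le1$. Then $J\le C\ell$. We set $\theta=1/(20J)$, and we denote
the set of $(2J+1)$-th roots of unity by $\mathcal R$.

\emph{One variable.} Let $u$ be harmonic near the disc $|w|\le2$, with $|u|\le B$ on this disc. We claim that
\begin{equation}\label{eq:onevar}
 |\partial_wu(0)|\le1+\max_{\mathcal R}|u|,\qquad
 |u(w)|\le7J\Big(1+\max_{\mathcal R}|u|\Big)\quad\text{for }|w|\le1+\frac1J .
\end{equation}
Write $u(r\ee^{\ii\varphi})=\sum_{j\in\mathbb Z}c_jr^{|j|}\ee^{\ii j\varphi}$, where $|c_j|\le2^{-|j|}B$. For $r\le5/4$,
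the terms with $|j|>J$ contribute at most $4B(5/8)^J\le1$. Discrete Fourier inversion on $\mathcal R$, applied to the sum of the
other terms, gives $|c_j|\le1+\max_{\mathcal R}|u|$ for $|j|\le J$. Now \eqref{eq:onevar} follows from
$\partial_wu(0)=c_1$ and $(2J+1)(1+1/J)^J+1\le7J$.

\emph{From the derivative to nearby values.} Take $u(w)=U(Z+w\theta a/2)$. For $|w|\le2$, the imaginary part of the
argument is at least $(1-\theta)\ee^{-1/4-\theta}\Im Z^\circ\ge\Im Z^\circ/2$. By Lemma~\ref{lem:U}, $u$ is harmonic and
$\partial_wu(0)=\theta\,\cE(Z;a)/4$. Thus \eqref{eq:onevar} gives
\begin{equation}\label{eq:first}
 |\cE(Z;a)|\le80J\Big(1+\max_Y|U(Y)|\Big),
\end{equation}
where $Y$ runs over the $2J+1$ points $Z+w\theta a/2$, $w\in\mathcal R$. Each of them satisfies $d(Y,Z)\le\theta$, and hence
$d(Y,Z^\circ)\le1/4+2\theta$.

\emph{From nearby values to values in the ball.} The hyperbolic disc of radius $r$ around $z\in\Hb$ is the Euclidean disc
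with center $\Re z+\ii\cosh(r)\Im z$ and radius $\sinh(r)\Im z$. So $\cP(Z^\circ)$ is the polydisc with center
$W=\Re Z^\circ+\ii\cosh(\frac14)\Im Z^\circ$ and radii $\sinh(\frac14)\Im Z^\circ$. Since $\theta\le1/80$, each $Y$ satisfies
\[
 |Y-W|\le\big(\ee^{1/4+2\theta}-\cosh\tfrac14\big)\Im Z^\circ\le(1+11\theta)\sinh(\tfrac14)\Im Z^\circ
 \le\Big(1+\frac1J\Big)\sinh(\tfrac14)\Im Z^\circ .
\]
Let $Y(w)=W+w(Y-W)/(1+1/J)$. Then $Y(1+1/J)=Y$, and $Y(w)\in\cP(Z^\circ)$ for $|w|\le1$. For $|w|\le2$ we have
$\Im Y(w)\ge(\cosh\frac14-2\sinh\frac14)\Im Z^\circ\ge\Im Z^\circ/2$. The second bound in \eqref{eq:onevar}, applied to
$u(w)=U(Y(w))$, gives
\[ |U(Y)|\le7J\Big(1+\max_{w\in\mathcal R}|U(Y(w))|\Big). \]
We insert this into \eqref{eq:first} and let $\mathcal N$ consist of the at most $(2J+1)^2$ points $Y(w)$.
\end{proof}

\end{document}
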